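\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\kk{\mathbf{k}}
\newcommand\D{\mathcal{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Triangularity and abelianization]{Triangularity and
abelianization in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55N91 (14M15, 57T15)}
\keywords{Equivariant cohomology, divided differences, torsion index}

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$, let
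$X$ be a $G$-space, and let $\kk$ be a commutative ring in which the
torsion index of $G$ is a unit.  Holm and Sjamaar proved that
$H_G^*(X;\kk)$ is the common kernel of the divided difference
operators on $H_T^*(X;\kk)$, and that these operators furnish a basis
of the $H_G^*(X;\kk)$-linear endomorphisms of $H_T^*(X;\kk)$.  We read
off both statements from one triangular matrix, using only the Bruhat
decomposition and the Leray-Hirsch theorem.  The action of Demazure's
algebra over an arbitrary ring, on which the original proof rests,
comes out as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a compact connected Lie group $G$ with maximal torus $T$ act on a
topological space $X$.  With rational coefficients, a $T$-equivariant
cohomology class on $X$ comes from a $G$-equivariant class exactly
when it is Weyl invariant.  Holm and Sjamaar \cite[Theorem~2.6]{HS}
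found the form this criterion takes over any ring in which the torsion
index of $G$ is a unit: the class must be killed by the divided
difference operators.

The purpose of this note is to give a short proof of their theorem, in
its full generality.  Take a class on $X_T$ which restricts to the
orientation class on each fibre of $X_T\to X_G$.  Divided differences
turn it into a Leray-Hirsch basis $(e_w)_{w\in W}$.  The matrix
$(\partial_ve_w)$ is triangular with ones on the diagonal, because the
entries in question have degree at most $0$ and so can be computed on
the fibres.  Both parts of the theorem, which is
Theorem~\ref{theorem;main} below, follow at once.  The proof is
complete at the end of Section~\ref{section;torsion}.

The proof in \cite{HS} is considerably longer.  It first establishes a
product rule for the operators on $H_T^*(X;\kk)$, and their braid
relations by means of a tower of Bott-Samelson bundles over $X_T$.
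This gives an action of Demazure's algebra \cite[Theorem~1.10]{HS}.
It then combines the Leray-Hirsch theorem with Demazure's structure
theorems for the ring of Weyl invariants, a computation of
$H^*(BG;\kk)$, and Morita equivalence.  (For the first part of the
theorem one can replace Morita equivalence by the projector of
\cite[Lemma~2.8]{HS}, but that route still passes through the product
rule and the Bott-Samelson argument.)  Of these steps we keep only the
application of the Leray-Hirsch theorem.  In particular we need no
relations among the operators on $H_T^*(X;\kk)$, no invariant theory,
and no information about $H^*(BG;\kk)$.

This allows us to reverse the order of the two main results of
\cite{HS}.  Our argument asks only for one cohomology class, and on
$G/T\times X$ that class exists over every ring.  In
Section~\ref{section;algebra} we deduce from this the action of
Demazure's algebra for arbitrary coefficients, together with the braid
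relations.

The ingredients are old.  The action of divided differences on
Schubert classes is due to Bernstein, Gelfand and Gelfand \cite{BGG}
and Demazure \cite{D73,D74}; see also Anderson and Fulton's book
\cite[Chapter~16]{AF}.  For a one-point space, the basis $(e_w)$ and
its triangularity are familiar from Demazure's paper \cite{D73} and
Macdonald's notes \cite{M}.  For a general space the basis appears in
\cite[Proposition~2.2]{HS}.  Passing to $G/T\times X$ is the usual
splitting principle, which is also used in \cite{HS}.  As noted there,
the action of Demazure's algebra was first found by Peterson.  The
notion of a characteristic operator and the statement of
Proposition~\ref{proposition;characteristic} should be credited to him
as well; we recall them from his unpublished lectures \cite{Pe}, which
we have not been able to consult.  Related results in other theories
are due to Brion \cite{Br} for Chow groups and to Harada, Landweber
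and Sjamaar \cite{HLS} for K-theory.  The latter proof relies on an
equivariant K\"unneth theorem and on the structure of the
representation ring.  Our contribution is the observation that
triangularity holds on $X$ before anything else is known about the
operators there, and that it implies the rest.

\section{Divided differences and Schubert classes}
\label{section;divide}

\subsection*{Notation}

Let $G$ be a compact connected Lie group, $T$ a maximal torus and $W$
the Weyl group.  Fix a set of simple roots.  We write $l$ for the
length function of $W$, $w_0$ for its longest element, and $N=l(w_0)$.
Let $X$ be any topological $G$-space and $\kk$ any commutative ring
with identity.  For a closed subgroup $K$ of $G$ put $X_K=(EG\times
X)/K$ and $H_K^*(X;\kk)=H^*(X_K;\kk)$, where cohomology is singular.
The projection $p\colon X_T\to X_G$ is a fibre bundle, whose fibres
are parametrized by the maps
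$$
i_z\colon G/T\to X_T,\qquad i_z(gT)=Tg^{-1}z\qquad(z\in EG\times X).
$$
If $X$ is path-connected, these maps are all homotopic.  We regard
$H_T^*(X;\kk)$ as a right $H_G^*(X;\kk)$-module and abbreviate
$a\,p^*(b)$ to $ab$.

Let $S=H^*(BT;\Z)$.  This is the symmetric algebra of the character
group of $T$, a character $\lambda$ being identified with the Chern
class of the line bundle $(EG\times\C_\lambda)/T$.  Put
$S_\kk=S\otimes\kk=H_T^*(\pt;\kk)$ and let $c\colon S_\kk\to
H_T^*(X;\kk)$ be the map induced by $X\to\pt$.  The ring $S_\kk$ acts
on $H_T^*(X;\kk)$ by multiplication through $c$.

\subsection*{The operators}

For a root $\alpha$ let $G_\alpha$ be the centralizer of $\ker\alpha$
in $G$.  Then $G_\alpha/T$ is a two-sphere, which we orient by
identifying its tangent space at the identity coset with the root
space $\g_\C^\alpha$.  Thus $p_\alpha\colon X_T\to X_{G_\alpha}$ and
$\pi_\alpha\colon G/T\to G/G_\alpha$ are oriented two-sphere bundles.
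The \emph{divided difference operator} $\delta_\alpha$, of degree
$-2$, is defined by
$$
\delta_\alpha=p_\alpha^*p_{\alpha,*}\quad\text{on $H_T^*(X;\kk)$},
\qquad
\delta_\alpha=\pi_\alpha^*\pi_{\alpha,*}\quad\text{on $H^*(G/T;\kk)$},
$$
where the lower star denotes integration over the fibre.  For each
$w\in W$ choose a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_m}$ in
the simple reflections and put
$$\partial_w=\delta_{\alpha_1}\cdots\delta_{\alpha_m}.$$
In particular $\partial_1$ is the identity.  Our arguments apply to
any choice of words.  That the choice is immaterial will follow in
Corollary~\ref{corollary;relations}.

Integration over the fibre commutes with pullback of bundles and with
change of coefficients.  Hence the operators $\delta_\alpha$ and
$\partial_w$ are \emph{natural}, by which we mean that they commute
with the maps induced by $G$-maps and by homomorphisms of coefficient
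rings.  Since $i_z$ is a bundle map from $\pi_\alpha$ to $p_\alpha$,
we also have
\begin{equation}\label{equation;fibre}
i_z^*\partial_w=\partial_wi_z^*.
\end{equation}
Finally, $p$ factors through $p_\alpha$, so by the projection formula
the operators are $H_G^*(X;\kk)$-linear:
\begin{equation}\label{equation;linear}
\delta_\alpha(ab)=\delta_\alpha(a)b\qquad
\text{for $a\in H_T^*(X;\kk)$ and $b\in H_G^*(X;\kk)$}.
\end{equation}

\subsection*{The flag variety}

Let $B^-$ be the Borel subgroup of the complexification $G_\C$
determined by the negative roots.  Then $G/T=G_\C/B^-$ is a smooth
projective variety of dimension $N$, with tangent space
$\bigoplus_{\alpha>0}\g_\C^\alpha$ at the identity coset.  Let
$\theta\in H^{2N}(G/T;\Z)$ be the class of a point.  For simple
$\alpha$ the map $\pi_\alpha$ is an algebraic $\mathbf{P}^1$-bundle,
and the complex orientation of its fibres is the one chosen above.

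We use the Bruhat decomposition in the following form (see e.g.\
\cite[Chapter~8]{Sp}).  The variety $G/T$ is paved by the cells
$C_y=B^-yB^-/B^-\cong\C^{l(y)}$ for $y\in W$.  If $\alpha$ is simple
and $l(ys_\alpha)>l(y)$, then $\pi_\alpha$ maps $C_y$ isomorphically
onto its image, and $\pi_\alpha^{-1}(\pi_\alpha(C_y))=C_y\cup
C_{ys_\alpha}$.

Write $[Z]$ for the cohomology class of a closed subvariety $Z$ of a
smooth projective variety (see e.g.\ \cite[Appendix~B]{F}).  As the
cells have even real dimension, the \emph{Schubert classes}
$$\theta_w=[\,\overline{C_{w_0w}}\,]\in H^{2l(w)}(G/T;\Z)$$
give a basis of $H^*(G/T;\kk)$ for every $\kk$.  Note that
$\theta_1=1$ and $\theta_{w_0}=\theta$.  The next lemma is classical.

\begin{lemma}\label{lemma;schubert}
Let $v$, $w\in W$.  Then $\partial_v\theta_w=\theta_{wv^{-1}}$ if
$l(wv^{-1})=l(w)-l(v)$, and $\partial_v\theta_w=0$ otherwise.
\end{lemma}

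\begin{proof}
Let $\alpha$ be simple, let $l(ys_\alpha)>l(y)$, and put
$Z=\pi_\alpha(\overline{C_y})$.  The map $\overline{C_y}\to Z$ is
birational.  The variety $\pi_\alpha^{-1}(Z)$ is irreducible of
dimension $l(y)+1$ and contains $C_{ys_\alpha}$, so it is the closure
of that cell.  Therefore
$$
\delta_\alpha[\,\overline{C_y}\,]=\pi_\alpha^*[Z]
=[\,\overline{C_{ys_\alpha}}\,],\qquad
\delta_\alpha[\,\overline{C_{ys_\alpha}}\,]
=\delta_\alpha(\pi_\alpha^*[Z])=\delta_\alpha(1)\,\pi_\alpha^*[Z]=0.
$$
Since $l(w_0w)=N-l(w)$, this says that $\delta_\alpha\theta_w$ is
$\theta_{ws_\alpha}$ if $l(ws_\alpha)=l(w)-1$ and is $0$ if
$l(ws_\alpha)=l(w)+1$.  Now apply the factors of $\partial_v$ one at a
time.  The result is $\theta_{wv^{-1}}$ if the length drops at each of
the $l(v)$ steps, and $0$ otherwise.
\end{proof}

\section{Abelianization and the torsion index}\label{section;torsion}

\subsection*{A triangular matrix}

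In this section we write $A=H_T^*(X;\kk)$ and $B=H_G^*(X;\kk)$.  Let
us call $u\in A^{2N}$ a \emph{top class} if $i_z^*(u)=\theta$ for all
$z$.  The image of a top class under the map induced by a $G$-map, or
by a homomorphism of coefficient rings, is again a top class.

We recall the Leray-Hirsch theorem \cite[Theorem~4D.1]{H}: if finitely
many homogeneous classes on the total space of a fibre bundle restrict
to a $\kk$-basis of the cohomology of every fibre, then they are a
basis of the cohomology of the total space as a module over that of
the base.

\begin{lemma}\label{lemma;triangular}
Let $u\in A$ be a top class and put $e_w=\partial_{w^{-1}w_0}(u)\in
A^{2l(w)}$.
\begin{enumerate}
\item\label{item;basis}
The family $(e_w)_{w\in W}$ is a basis of the $B$-module $A$.
\item\label{item;triangular}
$\partial_we_w=1$, and $\partial_ve_w=0$ whenever $l(v)\ge l(w)$ and
$v\ne w$.
\end{enumerate}
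\end{lemma}

\begin{proof}
By \eqref{equation;fibre} and Lemma~\ref{lemma;schubert},
$i_z^*(e_w)=\partial_{w^{-1}w_0}\theta_{w_0}=\theta_w$ for all $z$, so
\eqref{item;basis} follows from the Leray-Hirsch theorem.  If $l(v)\ge
l(w)$, the class $\partial_ve_w$ has degree at most $0$.  Such a class
is determined by its restrictions to points, and hence by its
restrictions to the fibres of $p$.  These are
$i_z^*(\partial_ve_w)=\partial_v\theta_w$, which by
Lemma~\ref{lemma;schubert} is $1$ if $v=w$ and $0$ if $v\ne w$.
\end{proof}

\begin{proposition}\label{proposition;top}
Assume that $A$ contains a top class.
\begin{enumerate}
\item\label{item;kernel}
The map $p^*\colon B\to A$ is injective.  Its image consists of the
classes $a$ such that $\delta_\alpha(a)=0$ for all simple roots
$\alpha$.
\item\label{item;end}
The family $(\partial_w)_{w\in W}$ is a basis of the left $A$-module
$\End_B(A)$.
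\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma;triangular}, $e_1=1$ is part of a basis, so $p^*$
is injective.  By \eqref{equation;linear},
$\delta_\alpha(p^*(b))=\delta_\alpha(1)b=0$.  Conversely, let
$a=\sum_we_wb_w$ be a class which is not in $p^*(B)$.  Choose $v$ of
maximal length such that $b_v\ne0$.  Then $v\ne1$ and
$$\partial_v(a)=\sum_w\partial_v(e_w)b_w=p^*(b_v)\ne0.$$
So the rightmost factor $\delta_\alpha$ of $\partial_v$ does not kill
$a$.  This proves \eqref{item;kernel}.

The map $\phi\mapsto(\phi(e_w))_{w\in W}$ identifies $\End_B(A)$ with
the free left $A$-module of row vectors indexed by $W$.  It sends the
$\partial_v$ to the rows of the matrix $(\partial_ve_w)$.  If we list
$W$ in order of increasing length, this matrix is triangular with ones
on the diagonal.  It is therefore invertible, which proves
\eqref{item;end}.
\end{proof}

\subsection*{The theorem of Holm and Sjamaar}

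The \emph{torsion index} $t(G)$, introduced by Grothendieck \cite{G},
is the index of $i_z^*(H^{2N}(BT;\Z))$ in $H^{2N}(G/T;\Z)=\Z\theta$.
It is finite, because the product $d\in S$ of the positive roots
restricts to the Euler class $\lvert W\rvert\theta$ of $G/T$.  Let
$\D_\kk$ be the algebra of operators on $S_\kk$ generated by the
$\delta_\alpha$, for all roots $\alpha$, and by the multiplications by
elements of $S_\kk$.  Let $I(\D_\kk)$ be the left ideal of all
$\Delta\in\D_\kk$ with $\Delta(1)=0$.  For a $\D_\kk$-module $M$, let
$M^{I(\D_\kk)}$ be the set of elements killed by this ideal.

\begin{theorem}[{\cite[Theorem~2.6]{HS}}]\label{theorem;main}
Suppose $t(G)$ is invertible in $\kk$.  Then the actions of $S_\kk$
and of the $\delta_\alpha$ make $H_T^*(X;\kk)$ a $\D_\kk$-module, and
\begin{enumerate}
\item\label{item;main-kernel}
$p^*\colon H_G^*(X;\kk)\to H_T^*(X;\kk)^{I(\D_\kk)}$ is an
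isomorphism;
\item\label{item;main-end}
$\End_{H_G^*(X;\kk)}(H_T^*(X;\kk))$ is a free $H_T^*(X;\kk)$-module
with basis $(\partial_w)_{w\in W}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Some element of $H^{2N}(BT;\Z)$ restricts to $t(G)\theta$.  Dividing
by $t(G)$ we get a top class $u\in S_\kk$ for the one-point space, and
hence a top class $c(u)\in A$.  So Proposition~\ref{proposition;top}
applies, and \eqref{item;main-end} holds.

The basis elements $e_w=c(\partial_{w^{-1}w_0}u)$ lie in the image of
$c$.  Thus $A$ is additively generated by the products $c(f)b$ with
$f\in S_\kk$ and $b\in B$.  Let $\Delta$ be any noncommutative
polynomial in the $\delta_\alpha$ and the elements of $S_\kk$.  By
naturality and \eqref{equation;linear},
$$\Delta(c(f)b)=c(\Delta(f))b.$$
Hence the action of $\Delta$ on $A$ depends only on its action on
$S_\kk$, that is to say, $A$ is a $\D_\kk$-module.  Setting $f=1$
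shows that $I(\D_\kk)$ kills $p^*(B)$.  Since $I(\D_\kk)$ contains
every $\delta_\alpha$, \eqref{item;main-kernel} now follows from
Proposition~\ref{proposition;top}\eqref{item;kernel}.
\end{proof}

\section{Demazure's algebra over arbitrary coefficients}
\label{section;algebra}

\subsection*{Characteristic operators}

We now drop the assumption on the torsion index and deduce the other
main result of \cite{HS}.  A \emph{characteristic operator} $\Delta$
is a natural family of $H_G^*(X;\kk)$-linear endomorphisms of
$H_T^*(X;\kk)$, one for each $G$-space $X$ and each ring $\kk$.  These
operators form a ring.  It contains the $\delta_\alpha$, the
multiplications by elements of $S$, and the operator $p^*p_*$.  It
also contains the elements of $W$, which acts naturally on $X_T$ by
automorphisms over $X_G$.  Put $\D=\D_\Z$.

\begin{proposition}\label{proposition;characteristic}
Every characteristic operator is of the form $\sum_wf_w\partial_w$ for
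unique $f_w\in S$.  Evaluation at $X=\pt$ and $\kk=\Z$ is an
isomorphism from the ring of characteristic operators onto $\D$.
\end{proposition}

\begin{proof}
Let $F$ be the $G$-space $G/T$.  The bundle $F_T\to F_G=BT$ has a
simply connected base, and both base and fibre have free integral
cohomology concentrated in even degrees.  Its spectral sequence
therefore collapses, so that $\theta$ extends to a top class $u\in
H_T^{2N}(F;\Z)$.  Let $\Delta$ be a characteristic operator.  By
Proposition~\ref{proposition;top}\eqref{item;end} there are $a_w\in
H_T^*(F;\Z)$ such that $\Delta=\sum_wa_w\partial_w$ on $H_T^*(F;\Z)$.
Let $f_w\in S$ be the restriction of $a_w$ to the $T$-fixed point
$1T\in F$.

Now let $X$ and $\kk$ be arbitrary, and consider the maps
$$
H_T^*(F;\Z)\xrightarrow{\ q^*\ }H_T^*(F\times X;\kk)
\xleftarrow{\ r^*\ }H_T^*(X;\kk)
$$
induced by the two projections.  The class $q^*(u)$ is a top class, so
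by Lemma~\ref{lemma;triangular} the image of $q^*$ contains a basis of
the middle term over $H_G^*(F\times X;\kk)$.  The operators $\Delta$
and $\sum_wq^*(a_w)\partial_w$ agree on this image by naturality, and
hence everywhere by linearity.  Applying them to $r^*(a)$ for $a\in
H_T^*(X;\kk)$ gives
$$r^*(\Delta a)=\sum_wq^*(a_w)\,r^*(\partial_wa).$$
Pulling back along the $T$-equivariant map $x\mapsto(1T,x)$ we obtain
$\Delta a=\sum_wf_w\partial_wa$.

If $\sum_wf_w\partial_w$ vanishes on $S$, then it vanishes on $S_\Q$,
and so all $f_w$ are $0$ by
Theorem~\ref{theorem;main}\eqref{item;main-end} for $X=\pt$ and
$\kk=\Q$.  Thus the $f_w$ are unique and the evaluation map is
injective.  Its image lies in $\D$ by the expansion just found, and
contains the generators of $\D$.
\end{proof}

\begin{theorem}[{Peterson; \cite[Theorem~1.10]{HS}}]
\label{theorem;module}
For every $\kk$, the actions of $S_\kk$ and of the $\delta_\alpha$ on
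$H_T^*(X;\kk)$ extend in a unique way to an action of $\D\otimes\kk$.
This action is $H_G^*(X;\kk)$-linear and includes the action of $W$.
It commutes with pullback along $G$-maps and with pushforward along
proper oriented $G$-maps.
\end{theorem}

\begin{proof}
Everything but the last clause is contained in
Proposition~\ref{proposition;characteristic}.  A pushforward commutes
with $S_\kk$ by the projection formula, with $p_{\alpha,*}$ by
functoriality, and with $p_\alpha^*$ by base change.  So it commutes
with the generators of $\D\otimes\kk$.
\end{proof}

By Proposition~\ref{proposition;characteristic}, $\D\otimes\kk$ is
free over $S_\kk$ on the $\partial_w$; it is the algebra described in
\cite[Proposition~1.9]{HS}.  When $t(G)$ is invertible in $\kk$, the
surjection $\D\otimes\kk\to\D_\kk$ is bijective by
Theorem~\ref{theorem;main}\eqref{item;main-end} for $X=\pt$.  For
other rings the two algebras must be kept apart; see
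Example~\ref{example;so3}.

\subsection*{Relations}

Identities among characteristic operators can now be found by counting
degrees.  The first identity below shows that $\delta_\alpha$ acts on
$S$ by the classical formula $f\mapsto(f-s_\alpha f)/\alpha$, so that
$\D$ is indeed the algebra of \cite{D73}.

\begin{corollary}\label{corollary;relations}
We have $s_\alpha=1-\alpha\delta_\alpha$ for every root $\alpha$, and
$p^*p_*=\partial_{w_0}$.  The operators $\partial_w$ do not depend on
the choice of reduced words.
\end{corollary}

\begin{proof}
If $\sum_wf_w\partial_w$ is homogeneous of degree $n$, then by
uniqueness $f_w$ lies in $H^{n+2l(w)}(BT;\Z)$.  Applied to the group
$G_\alpha$, this gives $s_\alpha=m+\lambda\delta_\alpha$ for an
integer $m$ and a character $\lambda$.  Evaluating at $1$ gives $m=1$.
The class $\alpha$ restricts to the Euler class of the sphere
$G_\alpha/T$, so $\delta_\alpha(\alpha)=2$.  Evaluating at $\alpha$
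therefore gives $-\alpha=\alpha+2\lambda$, i.e.\ $\lambda=-\alpha$.

Similarly $p^*p_*$, having degree $-2N$, is an integer multiple of
$\partial_{w_0}$.  On $H_T^*(G;\Z)=H^*(G/T;\Z)$ both operators send
$\theta$ to $1$, so they are equal, whichever reduced word was chosen
for $w_0$.  Given distinct simple roots $\alpha$ and $\beta$, apply
this to the centralizer of the torus $(\ker\alpha\cap\ker\beta)^0$, a
connected group with simple roots $\alpha$ and $\beta$.  The two
reduced words for its longest element yield the braid relation
$\delta_\alpha\delta_\beta\cdots=\delta_\beta\delta_\alpha\cdots$.
The last assertion follows, because any two reduced words for $w$ are
connected by braid moves \cite[\S\,IV.1, Proposition~5]{Bo}.
\end{proof}

\begin{example}\label{example;so3}
Let $G=\mathbf{SO}(3)$ and $\kk=\mathbf{F}_2$.  Then $S=\Z[\alpha]$
and $\delta_\alpha(\alpha^n)=(1-(-1)^n)\alpha^{n-1}$, so
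$\delta_\alpha=0$ in $\D_\kk$.  But $\delta_\alpha(\theta)=1$ in
$H_T^*(G;\kk)$.  Thus the action of $\D\otimes\kk$ on $H_T^*(G;\kk)$
does not factor through $\D_\kk$.
\end{example}

We close by recovering the criterion of \cite[Theorem~2.10]{HS} for
the Weyl invariants to suffice.  There it is assumed that $d$ is not a
zero divisor or that $\lvert W\rvert$ is invertible.  Note that
$\lvert W\rvert$ is even unless $G=T$.

\begin{corollary}\label{corollary;weyl}
Suppose $t(G)$ is invertible in $\kk$ and at least one of the elements
$d$ and $2$ is not a zero divisor in $H_T^*(X;\kk)$.  Then $p^*$ maps
$H_G^*(X;\kk)$ isomorphically onto $H_T^*(X;\kk)^W$.
\end{corollary}

\begin{proof}
The image of $p^*$ is $W$-invariant.  If $a$ is $W$-invariant and
$\alpha$ is simple, then $\alpha\delta_\alpha(a)=0$ by
Corollary~\ref{corollary;relations}, so $d\,\delta_\alpha(a)=0$.  By
the projection formula we also have
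$2\delta_\alpha(a)=\delta_\alpha(\alpha)\delta_\alpha(a)
=\delta_\alpha(\alpha\delta_\alpha(a))=0$.  Hence
$\delta_\alpha(a)=0$, and
Proposition~\ref{proposition;top}\eqref{item;kernel} applies.
\end{proof}

\end{document}
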